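\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:} }{
\mbox{}\hspace{\fill}\rule{1ex}{1ex}\vspace{1.5ex}}

\begin{document}

\title{A Short Proof of the Convergence Theorem\\ for Slope Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \textbf{Abstract} We give a short proof of the convergence theorem
for slope functions of J\o rgensen, Goegebeur and Mart\'{\i}nez. When the
graph of the integrated hazard is parametrized by the rate, its two
coordinates are explicit integrals involving the slope function. These
integrals converge, and monotonicity does the rest. The argument treats
increasing and decreasing hazards together, and gives uniform convergence on
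half-lines. We also show that the original assertion of weak convergence can
fail when the limit is censored at a finite point, and determine exactly when
it holds. The limit theorems for power and exponential slope functions
follow. \medskip
\end{quotation}

\section{Introduction}

Morris (1982) observed that limit theorems for natural exponential families
may be read off from their variance functions, and Mora (1990) turned this
observation into a theorem. J\o rgensen, Goegebeur and Mart\'{\i}nez (2007),
henceforth JGM, found a counterpart for extremes. In their theory the
variance function gives way to the slope function, which expresses the
derivative of a monotone hazard in terms of the hazard itself. Their general
convergence theorem (Theorem 7.1) passes from convergence of slope functions
to convergence of distributions, and leads to limits of the type found by
Fisher and Tippett (1928) and Gnedenko (1943). See J\o rgensen and Kokonendji
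(2014) for a later development of the same programme for count data.

The only proof of this theorem known to us is that of JGM, which is modelled
on the proofs for variance functions by Mora (1990) and J\o rgensen (1997,
p.~54). It establishes uniform convergence of the inverse hazards, and then
of the hazards by the mean value theorem. It next transfers a tightness
condition from the rate scale to the observation scale, constructs the limit
by Fatou's lemma, integrates the hazards, and ends with a squeezing argument.
Must the hazards be reconstructed at all? We show that they need not. It is
enough to prove pointwise convergence of two integrals on the rate scale,
where the hypotheses are given, and to use the fact that an integrated hazard
is nondecreasing.

The ingredients have earlier sources. The substitution in Lemma~\ref{param}
is that of JGM (Remark 5.2), and their Appendix also uses the inverse hazard
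and splits off a tail by tightness. The monotonicity step is the familiar
device for inverting a convergent sequence of monotone functions, cf.~Resnick
(1987, Ch.~0) and de Haan and Ferreira (2006, Lemma 1.1.1). The saving comes
from applying this device directly to the parametrized graph. No result from
these sources is assumed below.

One qualification is needed. The Appendix of JGM derives uniform convergence
on compact subintervals of the limiting support, which we obtain in full.
Their statement also asserts weak convergence. Taken on the whole line, this
is false for some limits with an atom at a finite right endpoint. We give a
counterexample, and prove weak convergence in every case where it is true.
All references to JGM are to the arXiv version; we have not compared it with
the journal version.

In Section~\ref{basic} we fix the notation and parametrize the integrated
hazard by the rate. In Section~\ref{general} we prove the convergence theorem
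and discuss right censoring. Finally, in Section~\ref{extremes} we deduce the
limit theorems for power and exponential slope functions.

\section{Basic framework\label{basic}}

We first recall the definitions of JGM, and then derive the one identity on
which the proof rests.

\subsection{Survival, hazard and slope}

We consider survival functions $G(y)=P(Y\geq y)$ with support $\mathcal{C}
=(a,b)$, where $-\infty \leq a<b\leq \infty $. On $\mathcal{C}$ the function
$G$ is twice continuously differentiable with $G^{\prime }<0$. Further,
$G(a+)=1$, and $G(y)=0$ for $y>b$. An atom $G(b)=G(b-)>0$ is allowed, also
for $b=\infty $, and is referred to as \emph{right censoring}. Weak
convergence means convergence of survival functions at all real continuity
points of the limit, or equivalently on a dense subset of $\mathbb{R}$.

The \emph{integrated hazard} $H=-\log G$ is nondecreasing on the whole line,
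vanishes on $[-\infty ,a]$, and is finite and continuous on $[-\infty ,b)$.
The \emph{hazard} on $\mathcal{C}$ is $h=H^{\prime }$. We require that either
$h^{\prime }>0$ throughout (IFR) or $h^{\prime }<0$ throughout (DFR). The
\emph{slope function}
\begin{equation*}
v=h^{\prime }\circ h^{-1}
\end{equation*}
is then continuous and free of zeros on the open interval $\Psi =h(\mathcal{C}
)\subseteq \mathbb{R}_{+}=(0,\infty )$. The translates of $G$ share this
slope function. For $\mu \in \Psi $ we let $\mathrm{HL}(\mu )$ be the
translate whose hazard at $0$, called its \emph{rate}, is $\mu $. These
distributions form a \emph{hazard location family}.

\subsection{Parametrization by the rate}

Let $v$ be any continuous function without zeros on an open interval $\Psi
\subseteq \mathbb{R}_{+}$. Define the \emph{initial rate} $\alpha $ and the
\emph{terminal rate} $\omega $ by $\alpha =\inf \Psi $, $\omega =\sup \Psi $
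if $v>0$, and the other way round if $v<0$. For fixed $\mu \in \Psi $ and for
$t\in \Psi $, put
\begin{equation}
\psi (t)=\int_{\mu }^{t}\frac{ds}{v(s)}\qquad \text{and}\qquad
L(t)=\int_{\alpha }^{t}\frac{s}{v(s)}\,ds\text{.}  \label{coords}
\end{equation}
The integrals are oriented. Thus, for either sign of $v$, the number $L(t)\in
(0,\infty ]$ is the integral of $s/|v(s)|$ over the open interval $I(t)$ with
endpoints $\alpha $ and $t$, and $\psi (t)$ increases as $t$ moves from
$\alpha $ to $\omega $.

\begin{lemma}
\label{param}The function $v$ is a slope function if and only if $L$ is
finite. In that case $\mathrm{HL}(\mu )$ has support $\psi (\Psi )$ and
hazard $\psi ^{-1}$, and its integrated hazard satisfies
\begin{equation}
H(\psi (t))=L(t)\quad \text{for }t\in \Psi \text{.}  \label{graph}
\end{equation}
\end{lemma}

\begin{proof}
The map $\psi $ is a $C^{1}$ diffeomorphism of $\Psi $ onto an interval
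$(a,b)$. The conditions $h^{\prime }\circ h^{-1}=v$ and $h(0)=\mu $ say that
$(h^{-1})^{\prime }=1/v$ and $h^{-1}(\mu )=0$, that is, $h=\psi ^{-1}$. This
positive $C^{1}$ function is a hazard on $(a,b)$ precisely when
$H(y)=\int_{a}^{y}h(x)\,dx$ is finite there. The substitution $x=\psi (s)$
turns this integral into (\ref{graph}).
\end{proof}

\section{Convergence of hazard location families\label{general}}

\subsection{General convergence theorem}

We now turn to the main result. A subscript $n$ marks quantities associated
with $v_{n}$. The hypotheses are those of JGM (Theorem 7.1), except that
tightness is required for large $n$ only.

\begin{theorem}
\label{main}Consider slope functions $v_{n}$ of a common sign, with domains
$\Psi _{n}$ whose endpoints converge to those of a non-empty open interval
$\Psi $. Suppose that $v_{n}\rightarrow v$ uniformly on compact subintervals
of $\Psi $, where $v$ has no zeros. Suppose also that to every $k>0$ there
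corresponds an $\eta \in \Psi $ with
\begin{equation}
L_{n}(\eta )=\int_{I_{n}(\eta )}\frac{s}{|v_{n}(s)|}\,ds<k\quad \text{for all
large }n\text{.}  \label{tight}
\end{equation}
Then $v$ is a slope function. For any $\mu \in \Psi $, let $G_{n}$ and $G$ be
the survival functions of $Y_{n}\sim \mathrm{HL}_{n}(\mu )$ and $\mathrm{HL}
(\mu )$, and let $(a,b)$ be the support of $G$.

\begin{enumerate}
\item[(i)] For every $c<b$, both $H_{n}\rightarrow H$ and $G_{n}\rightarrow G$
uniformly on $(-\infty ,c]$.

\item[(ii)] The variable $\min (Y_{n},b)$ converges weakly to $\mathrm{HL}
(\mu )$. If $b=\infty $ or $G(b)=0$, so does $Y_{n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The coordinates converge.} The limit $v$ is continuous, so
$1/v_{n}\rightarrow 1/v$ uniformly on compact subintervals of $\Psi $. Hence,
for $t,\eta \in \Psi $,
\begin{equation}
\psi _{n}(t)\rightarrow \psi (t)\qquad \text{and}\qquad L_{n}(\eta
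)-L_{n}(t)\rightarrow \int_{t}^{\eta }\frac{s}{v(s)}\,ds\text{.}
\label{limits}
\end{equation}
Given $k$, take $\eta $ as in (\ref{tight}). Since $L_{n}(t)\geq 0$, the last
integral is at most $k$, and $t\rightarrow \alpha $ gives $L(\eta )\leq k$.
Thus $L$ is finite and $v$ is a slope function. As $L_{n}(\eta )$ and $L(\eta
)$ both lie in $[0,k]$, (\ref{limits}) yields $\limsup |L_{n}(t)-L(t)|\leq k$.
Therefore $L_{n}(t)\rightarrow L(t)$ for each $t\in \Psi $.

\emph{Monotonicity.} Let $y_{n}\rightarrow y\in \lbrack -\infty ,b)$, and let
$x=\psi (t)$ be a point of $(a,b)$. If $x>y$, then $y_{n}<\psi _{n}(t)$ for
large $n$, so by (\ref{graph})
\begin{equation}
H_{n}(y_{n})\leq H_{n}(\psi _{n}(t))=L_{n}(t)\longrightarrow L(t)=H(x)\text{.}
\label{sandwich}
\end{equation}
If $x<y$ the inequality is reversed. Letting $x$ tend to $\max (a,y)$, and
using the lower bound $H_{n}\geq 0=H(y)$ when $y\leq a$, we obtain
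$H_{n}(y_{n})\rightarrow H(y)$. This holds for every such sequence, and $H$
is continuous on the compact set $[-\infty ,c]$, so the convergence is
uniform there. Since $|G_{n}-G|\leq |H_{n}-H|$, we have (i).

The survival function of $\min (Y_{n},b)$ equals $G_{n}$ below $b$ and $0$
above $b$, so it converges to $G$ at every $y\neq b$. This also covers
$Y_{n}$ when $b=\infty $. If $G(b)=0$, then for $y\geq b$ we have $\limsup
G_{n}(y)\leq \inf_{c<b}G(c)=0$. This proves (ii).
\end{proof}

\begin{remark}
The tightness condition cannot be weakened. Suppose that the other hypotheses
hold, that $v$ is a slope function, and merely that $G_{n}(0)\rightarrow G(0)$.
By (\ref{graph}) this means $L_{n}(\mu )\rightarrow L(\mu )$, whence
$L_{n}(\eta )\rightarrow L(\eta )$ for all $\eta \in \Psi $ by (\ref{limits}).
Since $L(\eta )\rightarrow 0$ as $\eta \rightarrow \alpha $, condition
(\ref{tight}) follows.
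\end{remark}

\subsection{Right censoring}

We now ask whether $Y_{n}$ itself converges weakly when $b<\infty $ and
$G(b)>0$. It need not. Take
\begin{equation*}
v_{n}(t)=1-t^{n}\quad \text{on}\quad \Psi _{n}=\Psi =(0,1)\text{.}
\end{equation*}
The bound $L_{n}(\eta )\leq \int_{0}^{\eta }s(1-s)^{-1}\,ds$ shows that these
are slope functions, and that (\ref{tight}) holds for all $n$. They converge
to $v=1$ uniformly on compact subintervals, so all hypotheses of JGM are met.
The limit has $H(y)=(y+\mu )^{2}/2$ on $(-\mu ,1-\mu )$, and is a Rayleigh
distribution censored at $b=1-\mu $. On the other hand, $b_{n}=\int_{\mu
}^{1}(1-s^{n})^{-1}\,ds=\infty $ and $h_{n}<1$. For every $y>b$ we therefore
have
\begin{equation*}
G_{n}(y)\geq G_{n}(0)e^{-y}\longrightarrow e^{-\mu ^{2}/2-y}>0=G(y)\text{,}
\end{equation*}
and weak convergence fails. The step in the Appendix of JGM that breaks down
is the assertion that the supports $\mathcal{C}_{n}$ converge to $\mathcal{C}$.

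The next result shows that this example is typical: what ought to be an atom
may be spread out as an exponential tail. We defer the proof to the Appendix.

\begin{proposition}
\label{censor}In the setting of Theorem~\ref{main}, suppose that $b<\infty $.
Then for each $y>b$, with $e^{-\infty }=0$,
\begin{equation}
G_{n}(y)=G(b)\,e^{-\omega (y-b)}\,1_{\{y\leq b_{n}\}}+o(1)\text{.}
\label{tail}
\end{equation}
Consequently $\mathrm{HL}_{n}(\mu )$ converges weakly to $\mathrm{HL}(\mu )$
if and only if $\omega =\infty $ or $b_{n}\rightarrow b$.
\end{proposition}

\section{Convergence of extremes\label{extremes}}

We now recover the two applications given by JGM (Theorems 7.2 and 8.2). The
\emph{extreme dispersion model} $\mathrm{XD}(\mu ,\lambda )$ with \emph{unit
slope function} $v$ has survival function $G^{\lambda }(y/\lambda +h^{-1}(\mu
))$, where $G$ has slope function $v$ and $\lambda >0$. Differentiation shows
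that it has rate $\mu $ and slope function $v/\lambda $. For independent
$Y_{1},\ldots ,Y_{n}$ from this model, $n\min_{i}Y_{i}$ follows $\mathrm{XD}
(\mu ,n\lambda )$. Multiplying a variable by $c>0$ divides its rate by $c$,
and replaces its slope function $v(t)$ by $c^{-2}v(ct)$.

\subsection{Power slope functions}

Let $p\neq 2$ and $\gamma =(p-1)/(2-p)$. For the function $w(t)=t^{p}/\{
\lambda (2-p)\}$ on $\mathbb{R}_{+}$, the integrals (\ref{coords}) are
\begin{equation*}
\psi (t)=\lambda (\mu ^{1-p}-t^{1-p})/\gamma \qquad \text{and}\qquad
L(t)=\lambda t^{2-p}\text{,}
\end{equation*}
with $\psi (t)=\lambda \log (t/\mu )$ when $p=1$. By Lemma~\ref{param}, $w$ is
a slope function, and on the support
\begin{equation*}
H(y)=\lambda \left( \mu ^{1-p}-\gamma y/\lambda \right) ^{-1/\gamma }\text{,}
\end{equation*}
or $H(y)=\lambda \mu e^{y/\lambda }$ when $p=1$. This is the generalized
extreme value distribution $\mathrm{EV}_{\gamma }(\mu ,\lambda )$. It is not
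censored, because $L(t)\rightarrow \infty $ as $t\rightarrow \omega $.

\begin{theorem}
Suppose that the unit slope function of $\mathrm{XD}(\mu ,\lambda )$ satisfies
$v(t)\sim t^{p}/(2-p)$, either as $t\rightarrow 0$ with $p<2$, or as
$t\rightarrow \infty $ with $p>2$. Put $c_{n}=n^{1/(p-2)}$. Then for all $\mu
,\lambda >0$ the distribution $c_{n}\mathrm{XD}(c_{n}\mu ,n\lambda )$
converges weakly to $\mathrm{EV}_{\gamma }(\mu ,\lambda )$.
\end{theorem}

\begin{proof}
Write $v(t)=q(t)t^{p}/(2-p)$. In both cases $q(t)\rightarrow 1$ as
$t\rightarrow \alpha $, and $c_{n}\rightarrow \alpha $, where $\alpha $ is $0$
or $\infty $. The $n$th distribution has rate $\mu $ and, since
$nc_{n}^{2}=c_{n}^{p}$, slope function
\begin{equation*}
v_{n}(t)=\frac{v(c_{n}t)}{n\lambda c_{n}^{2}}=q(c_{n}t)\,w(t)
\end{equation*}
on the domain $\Psi /c_{n}$, which tends to $\mathbb{R}_{+}$. For each $\eta
>0$ we have $q(c_{n}t)\rightarrow 1$ uniformly for $t\in I(\eta )$. Hence
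$v_{n}\rightarrow w$ uniformly on compact intervals, and $L_{n}(\eta
)\rightarrow \lambda \eta ^{2-p}$, which is small for $\eta $ near $\alpha $.
Theorem~\ref{main}(ii) applies.
\end{proof}

\subsection{Exponential slope functions}

For a unit slope function $v$ on $\mathbb{R}_{+}$ and $m>0$, let $\mathrm{XD}
_{m}(\mu ,\lambda )$ denote the model with unit slope function $v(m+\cdot )$
on $\mathbb{R}_{+}$. This is the \emph{shifted model} of JGM.

\begin{theorem}
Suppose that $v(t)\sim c_{\beta }e^{\beta t}$ as $t\rightarrow \infty $, with
$c_{\beta }=1$ if $\beta \leq 0$ and $c_{\beta }=-1$ if $\beta >0$. As
$m\rightarrow \infty $, the distribution $\mathrm{XD}_{m}(\mu ,\lambda
e^{\beta m})$ converges weakly to the one with rate $\mu $ and slope function
$w(t)=c_{\beta }e^{\beta t}/\lambda $ on $\mathbb{R}_{+}$.
\end{theorem}

\begin{proof}
The integral $L$ belonging to $w$ is finite. The slope functions
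$v_{m}(t)=v(m+t)/(\lambda e^{\beta m})$ satisfy $v_{m}/w\rightarrow 1$
uniformly on all of $\mathbb{R}_{+}$. This gives uniform convergence on
compact intervals, and also $L_{m}(\eta )\rightarrow L(\eta )$, hence
(\ref{tight}). If $b=\int_{\mu }^{\omega }ds/w(s)$ is finite, it gives
$b_{m}\rightarrow b$ as well. Now apply Theorem~\ref{main} and
Proposition~\ref{censor} along any sequence $m\rightarrow \infty $.
\end{proof}

For $\beta >0$ the limit is censored at a finite point and has $\omega =0$, so
the check that $b_{m}\rightarrow b$ is an essential part of this proof.

\section*{Appendix: Proof of the censoring criterion}

We prove Proposition~\ref{censor}. Fix $y>b$. If $b_{n}<y$ then $G_{n}(y)=0$,
so we may confine attention to those $n$ with $b_{n}\geq y$. Let $t\in \Psi $.
For large $n$ we have $\psi _{n}(t)<y$, and on the interval $(\psi _{n}(t),y)$
the monotone function $h_{n}$ lies between $t$ and $\omega _{n}$. By
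(\ref{graph}), $H_{n}(y)$ therefore lies between
\begin{equation*}
L_{n}(t)+t\,\{y-\psi _{n}(t)\}\qquad \text{and}\qquad L_{n}(t)+\omega
_{n}\{y-\psi _{n}(t)\}\text{.}
\end{equation*}
Let $n\rightarrow \infty $, and then $t\rightarrow \omega $. Both bounds tend
to $H(b)+\omega (y-b)\in (0,\infty ]$, which proves (\ref{tail}).

By Theorem~\ref{main}(i), weak convergence is equivalent to $G_{n}(y)
\rightarrow 0$ for all $y>b$. If $\omega =\infty $, this follows from
(\ref{tail}). If $\omega <\infty $, then $h$ is bounded on $[0,b)$, so $G(b)>0$,
and by (\ref{tail}) the condition is equivalent to $\limsup b_{n}\leq b$.
Finally, $\liminf b_{n}\geq b$ always holds, because $b_{n}>\psi
_{n}(t)\rightarrow \psi (t)$ for every $t\in \Psi $. This completes the proof.

\section*{References}

\begin{itemize}
\item de Haan, L. and Ferreira, A., Extreme Value Theory: An Introduction,
Springer, New York, 2006.

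\item Fisher, R.A. and Tippett, L.H.C., Limiting forms of the frequency
distribution of the largest or smallest member of a sample, Proc. Cambridge
Phil. Soc. \textbf{24}, 180--190, (1928).

\item Gnedenko, B.V., Sur la distribution limite du terme maximum d'une
s\'{e}rie al\'{e}atoire, Ann. Math. \textbf{44}, 423--453, (1943).

\item J\o rgensen, B., The Theory of Dispersion Models, Chapman \& Hall,
London, 1997.

\item J\o rgensen, B., Goegebeur, Y. and Mart\'{\i}nez, J.R., Dispersion
models for extremes, arXiv:0712.4323, (2007). Journal version: Extremes
\textbf{13}, 399--437, (2010).

\item J\o rgensen, B. and Kokonendji, C.C., Discrete dispersion models and
their Tweedie asymptotics, arXiv:1409.7482, (2014).

\item Mora, M., Convergence of the variance functions of natural exponential
families, Ann. Fac. Sci. Univ. Toulouse, S\'{e}rie 5 \textbf{11}, 105--120,
(1990).

\item Morris, C.N., Natural exponential families with quadratic variance
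functions, Ann. Statist. \textbf{10}, 65--80, (1982).

\item Resnick, S.I., Extreme Values, Regular Variation, and Point Processes,
Springer, New York, 1987.
\end{itemize}

\end{document}
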